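\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\cz}{Calder\'on--Zygmund\ }
\newcommand{\A}{[w]_{A_2}}
\newcommand{\ww}{w^{-1}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On weak and strong $A_2$ estimates and atomic decomposition of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and history of the problem}

Hunt, Muckenhoupt and Wheeden proved in 1973 that the Hilbert transform is
bounded on $L^2(w)$ exactly when $w\in A_2$. Twenty years later Buckley
\cite{Buck} made the subject quantitative by showing that the norm of the
maximal operator is at most linear in $\A$. Linear bounds for singular
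integrals then came one at a time: for the martingale transform (Wittwer), the
Ahlfors--Beurling operator (Petermichl--Volberg), the Hilbert and Riesz
transforms (Petermichl), and dyadic shifts (Lacey--Petermichl--Reguera).

In 2010 P\'erez, Treil and Volberg \cite{PTV} treated arbitrary \cz operators.
Their main theorem bounds the norm of $T$ on $L^2(w)$ by the \emph{sum} of $\A$
and the weak norms of $T$ and its transpose. From it they derived the bound
$\A\log(1+\A)$. The proof runs through the two-weight theory of Nazarov, Treil
and Volberg \cite{NTV}: random lattices, good and bad cubes, weighted Haar
expansions, the pivotal condition and three paraproducts.

Hyt\"onen \cite{H} soon removed the logarithm, and his $A_2$ theorem now has
short proofs by sparse domination \cite{L13,Lac,L16}. The shortest that we know
are of two kinds. That of Lerner and Ombrosi \cite{LO} starts from the weak
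$(1,1)$ theorem for $T$. Those of \cite{CCDO,BC} start from the uniform $L^2$
boundedness of the truncations of $T$. All of them produce the \emph{product}
$(1+\|T\|_{L^2\to L^2})\A$. So they recover the theorem of \cite{PTV} only with
a constant depending on the unweighted norm of $T$, while the constants in that
theorem depend only on the dimension and the smoothness of the kernel. For the
full statement we know of no earlier proof outside the scheme of \cite{NTV},
which is also the scheme of the recent one-sided version \cite{GPW}.

Here we prove the full statement directly. Each of the two test functions is
cut into atoms by one stopping time, in one fixed lattice. On any dyadic cube
all the larger atoms, except at most $2^d+1$, are constant. The weak norms take
care of these few atoms and of the constant. What remains vanishes on the cube,
and costs $\A$. We also give a one-page proof of the linear bound, which
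contains the logarithmic bounds of \cite{PTV}. It needs neither the weak
$(1,1)$ theorem for $T$ nor any result on truncations.

Several ideas are borrowed. Stopping both functions and testing on the pieces
is the idea of the parallel corona of Lacey, Sawyer, Shen and Uriarte-Tuero;
see the accounts in \cite{Primer,Saw}. The closest theorem obtained from
stopping times alone seems to be that of \cite{LSU}, which concerns maximal
truncations and needs one doubling measure. We cannot use doubling, because the
doubling constant of $w$ may grow with $\A$. Instead we spread the mass of each
stopping cube over its dyadic father, as L\'opez-S\'anchez, Martell and Parcet
\cite{LMP} do at a single level; in martingale theory this device goes back to
Gundy and Davis. Lemma \ref{lerner} is Lerner's proof \cite{L08} of Buckley's
theorem. Section \ref{linearsec} follows the iteration of \cite{CCDO,BC}, with
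the removal of Whitney blocks in place of truncation, and it ends with the
argument of Cruz-Uribe, Martell and P\'erez \cite{CMP}.

\section{Main results}

We write $\av{f}_I$ for the Lebesgue average of $f$ over a cube $I\subset\R$,
and we consider weights with
$$
\A:=\sup_I\av{w}_I\av{\ww}_I<\infty\,.
$$
A \cz operator is a linear operator $T$, bounded on $L^2(dx)$ with some norm
$\|T\|_2$, such that
\begin{equation}\label{CZ1}
(Tf,g):=\int Tf\cdot g\,dx=\iint K(x,y)f(y)g(x)\,dy\,dx
\end{equation}
whenever $f,g$ are bounded and have disjoint compact supports. The kernel
satisfies $|K(x,y)|\le|x-y|^{-d}$ and, for $|x-x'|\le\frac12|x-y|$,
$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^{\epsilon}}{|x-y|^{d+\epsilon}}\,.
$$
The transpose of $T$ is $T'$. Weighted norms of $T$ are computed on bounded
functions with compact support, and $T$ is extended by continuity when they are
finite. The letter $c$ stands for constants that depend {\bf only} on $d$ and
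$\epsilon$.

The main theorem is \cite[Theorem 2.1]{PTV}.

\begin{thm}\label{main}
For every \cz operator $T$ and every $w\in A_2$,
$$
\|T\|_{L^2(w)\to L^2(w)}\le c\,(\A+N)\,,
$$
where
$$
N:=\|T\|_{L^2(w)\to L^{2,\infty}(w)}+\|T'\|_{L^2(\ww)\to L^{2,\infty}(\ww)}\,.
$$
\end{thm}

The weak and strong bounds $\A\log(1+\A)$ of \cite[Theorems 2.4, 2.5]{PTV},
whose constants have to involve $\|T\|_2$, are contained in Hyt\"onen's
theorem.

\begin{thm}\label{linear}
For the same $T$ and $w$, $\|T\|_{L^2(w)\to L^2(w)}\le c\,(1+\|T\|_2)\,\A$.
\end{thm}

For completeness we add the extrapolation result \cite[Theorem 2.2]{PTV}, in
the form that its proof there gives. Here $[W]_{A_1}$ is the least $B$ such
that $MW\le BW$ a.e., and $M$ is the Hardy--Littlewood maximal operator over
cubes.

\begin{thm}\label{extra}
Let $\phi$ be nondecreasing, and let $T$ be any operator with
$\|T\|_{L^1(W)\to L^{1,\infty}(W)}\le\phi([W]_{A_1})$ for all $W\in A_1$. Then
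$\|T\|_{L^2(w)\to L^{2,\infty}(w)}\le2\phi(c\A)$ for all $w\in A_2$.
\end{thm}

\noindent{\bf Remarks.} 1. One cannot assume $\|T\|_2\le c$ in Theorem
\ref{main}, since the kernel is already normalized. The class contains all
multiples of the identity. It also contains the convolutions with smooth
truncations of a small multiple of $|x|^{-d}$ to annuli $1<|x|<e^{\Lambda}$,
whose norms are of order $\Lambda$.

\noindent 2. We use without proof only the Whitney decomposition and three
textbook facts. First, $M$ is of weak type $(1,1)$. Second, for a locally
finite measure $\mu$ the dyadic maximal operator $M_\mu$, formed with
$\mu$-averages, has norm at most $2$ on $L^2(\mu)$. Third, its analog $M^c_\mu$
over centered cubes has norm at most $c$ on $L^2(\mu)$, by the Besicovitch
covering theorem.

\medskip

Sections \ref{start}--\ref{finish} prove Theorem \ref{main}. Sections
\ref{linearsec} and \ref{extrasec} prove the other two theorems, and they use
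only \eqref{tail} and Lemma \ref{lerner}.

\section{The proof of Theorem \ref{main}. Three standard estimates}\label{start}

We keep the notation
$$
d\mu:=\ww dx\,,\quad d\nu:=w\,dx\,,\quad T_\mu f:=T(f\ww)\,,\quad T'_\nu g:=T'(gw)\,.
$$
The symbols $\|f\|_\mu$, $(f,g)_\mu$ and $\av{f}_{\mu,I}$ denote the $L^2$ norm,
the bilinear pairing and the average with respect to $\mu$. The norm of $T$ on
$L^2(w)$ equals that of $T_\mu:L^2(\mu)\to L^2(\nu)$. Every statement has a
symmetric version, with $(T,w,\mu,\nu)$ replaced by $(T',\ww,\nu,\mu)$.

Dyadic cubes are half-open and belong to one lattice, on which no constant
depends. The side of $I$ is $\ell(I)$, its dyadic father is $F(I)$, and $tI$ is
the concentric cube with side $t\ell(I)$.

\medskip
\noindent{\bf The kernel.} Let $u,b\in L^1(dx)$. Suppose that $b$ vanishes
outside a cube $J$, that $\int b\,dx=0$, and that $u=0$ on $\frac32J$. Then
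\begin{equation}\label{tail}
\Bigl|\iint K(x,y)u(y)b(x)\,dy\,dx\Bigr|\le c\,\|b\|_{L^1(dx)}\sup_{k\ge0}\av{|u|}_{2^kJ}\,.
\end{equation}
Indeed, if $z$ is the center of $J$, we may subtract $K(z,y)$ from the kernel.
The difference is at most $c\,\ell(J)^\epsilon|y-z|^{-d-\epsilon}$, and we sum
over the annuli $2^{k+1}J\setminus2^kJ$.

\medskip
\noindent{\bf The weight.} The $A_2$ condition enters only through the
following lemma.

\begin{lm}\label{lerner}
Let $h\in L^2(\mu)$. For every dyadic cube $P$ and every $x\in P$,
\begin{equation}\label{key}
\av{|h|\ww}_{9P}\,\av{w}_P\le c\,\A\,M^c_\mu h(x)\,.
\end{equation}
The function $\LL h:=\A\,M_\nu(\ww M^c_\mu h)$ satisfies
\begin{equation}\label{buckley}
M(h\ww)\le c\,\LL h\,,\qquad\|\LL h\|_\nu\le c\,\A\|h\|_\mu\,.
\end{equation}
\end{lm}

\begin{proof}
The cube $Q$ with center $x$ and side $10\ell(P)$ contains $9P$. So
$$
\nu(P)\int_{9P}|h|\,d\mu\le\nu(Q)\mu(Q)M^c_\mu h(x)\le\A|Q|^2M^c_\mu h(x)\,,
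$$
which is \eqref{key}. Integrating \eqref{key} over $P$ in $dx$, we get
$\av{|h|\ww}_{9P}\le c\A\av{\ww M^c_\mu h}_{\nu,P}$. Any cube containing $x$
lies in $9P$ for a dyadic $P\ni x$ of comparable size, and the first part of
\eqref{buckley} follows. The second part holds because
$\|\ww H\|_\nu=\|H\|_\mu$ for every $H$.
\end{proof}

\noindent{\bf The weak norms.} We may assume $N<\infty$. Then $T_\mu$ maps
$L^2(\mu)$ continuously into $L^{2,\infty}(\nu)$, hence into $L^1_{loc}(\nu)$,
and similarly for $T'_\nu$. For bounded $u,v$ with compact support we have
$(T_\mu u,v)_\nu=(u,T'_\nu v)_\mu$: restrict $u$ and $v$ to $\{1/n<w<n\}$ and
let $n\to\infty$. If $v$ vanishes outside a cube $J$ and $u$ vanishes on $J$,
restrict $v$ also to $(1-\frac1n)J$. The same limit and \eqref{CZ1} then show
that this pairing equals $\iint K(x,y)u(y)v(x)\,d\mu(y)\,d\nu(x)$, provided
the integral converges absolutely.

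If $u$ is bounded and vanishes outside a bounded set $E$, then
\begin{equation}\label{test}
\|T_\mu u\|_\nu\le3N\mu(E)^{1/6}\|u\|_{L^3(\mu)}\,;\quad\text{in particular,}\quad
\|T_\mu\chi_E\|_\nu\le3N\|\chi_E\|_\mu\,.
\end{equation}
This follows by duality and H\"older's inequality, since for $\|v\|_\nu=1$
$$
\int_E|T'_\nu v|^{3/2}d\mu\le\frac32\int_0^\infty t^{1/2}\min\bigl(\mu(E),N^2t^{-2}\bigr)\,dt
=4N^{3/2}\mu(E)^{1/4}\,.
$$

\section{The interaction of a cube with its exterior}

The next lemma needs no gap between the two supports. This is why no good and
bad cubes appear.

\begin{lm}\label{exterior}
Let $J$ be a dyadic cube, and let $u,b$ be bounded with compact support.
Suppose that $b=0$ outside $J$ and $\int b\,d\nu=0$, and that $u=0$ on $J$ and
$|u|\le h\in L^2(\mu)$. Then
$$
|(T_\mu u,b)_\nu|\le c\int_J\LL h\cdot M_\nu b\,d\nu\,.
$$
\end{lm}

\begin{proof}
By \eqref{tail}, the part of $u$ outside $3J$ contributes at most
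$c\int_JM(h\ww)|b|\,d\nu$. This has the required bound by \eqref{buckley}.

Now let $x\in J$ and $y\in3J\setminus J$. Take the smallest dyadic
$P\subset J$ with $x\in P$ and $y\in3P$. Then $|x-y|\ge\ell(P)/2$, so
$|K(x,y)|\le2^d/|P|$. Moreover, $P$ belongs to the family $\mathcal B$ of dyadic
subcubes of $J$ that touch $\partial J$. By \eqref{key}, the absolute integral
over $J\times(3J\setminus J)$ is at most
$$
\sum_{P\in\mathcal B}\frac{2^d}{|P|}\int_{3P}h\,d\mu\int_P|b|\,d\nu
\le c\,\A\sum_{P\in\mathcal B}\int_{\frac13P}M^c_\mu h\cdot M_\nu b\,dx\,.
$$
On the open cube $\frac13P$, $P\in\mathcal B$, the distance to $\partial J$ lies
strictly between $\frac13\ell(P)$ and $\frac23\ell(P)$. Hence these cubes are
pairwise disjoint. It remains to note that $\A M^c_\mu h\le w\,\LL h$ a.e.
\end{proof}

\section{Stopping cubes. Decomposition into atoms}

A step function is a finite linear combination of characteristic functions of
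dyadic cubes.

\begin{lm}\label{atoms}
Let $f\ge0$ be a nonzero step function vanishing outside a dyadic cube $I_0$,
and put $q:=\av{f}_{\mu,F(I_0)}\chi_{F(I_0)}$. There are a finite family $\SSS$
of dyadic cubes and step functions $a_S$ such that
$$
f=q+\sum_{S\in\SSS}a_S\,,\qquad a_S=0\ \text{outside}\ F(S)\,,\qquad\int a_S\,d\mu=0\,,
$$
and the following hold.
\begin{itemize}
\item[\rm(a)] For each dyadic $J$, at most $2^d+1$ of the $a_S$ with
$\ell(F(S))\ge\ell(J)$ are nonconstant on $J$.
\item[\rm(b)] The function $h_f:=\sum_S\chi_{F(S)}M_\mu a_S$ satisfies
$\|h_f\|_\mu\le40\|f\|_\mu$.
\item[\rm(c)] $\sum_S\|T_\mu a_S\|_\nu^2\le cN^2\|f\|_\mu^2$.
\end{itemize}
\end{lm}

\begin{proof}
Write $\lambda_S:=\av{f}_{\mu,S}$. The stopping sons of $S$ are the maximal
dyadic cubes $S'\subset S$ with $\lambda_{S'}>2\lambda_S$; below, $S'$ always
runs over them. Let $\SSS$ consist of $I_0$, its stopping sons, their stopping
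sons, and so on. It is finite because $f$ is a step function. On
$E_S:=S\setminus\bigcup S'$ we have $f\le2\lambda_S$. The averages at least
double from one generation to the next, so
\begin{equation}\label{G}
G:=\sum_S\lambda_S\chi_S\le2M_\mu f\,,\qquad
\sum_S\lambda_S^2\mu(S)\le\|G\|_\mu^2\le16\|f\|_\mu^2\,.
\end{equation}
Define
$$
q_S:=\frac{\int_Sf\,d\mu}{\mu(F(S))}\,\chi_{F(S)}\,,\qquad
a_S:=f\chi_{E_S}+\sum_{S'}q_{S'}-q_S\,.
$$
Since $F(S')\subset S$, we have $a_S=-q_S$ outside $S$. Also $a_S$ has
$\mu$-mean zero, and $\sum_Sa_S$ telescopes to $f-q_{I_0}=f-q$. For every dyadic
$P\subset S$,
\begin{equation}\label{pack}
\sum_{S':\,F(S')\subset P}\int q_{S'}\,d\mu\le2\lambda_S\,\mu(P)\,.
\end{equation}
Indeed, the sum is at most $\int_Pf\,d\mu$. If it is not empty, then $P$
strictly contains some $S'$, and $\av{f}_{\mu,P}\le2\lambda_S$ by the maximality
of $S'$.

\smallskip
(a) If $\ell(F(S))=\ell(J)$, then $a_S=0$ on $J$ unless $F(S)=J$, which happens
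for at most $2^d$ cubes $S$. Let $\ell(S)\ge\ell(J)$. If $J\cap S=\emptyset$,
then $a_S=-q_S$ is constant on $J$. The function $a_S$ is also constant on each
$S'$, because $S'$ does not contain the father of any stopping son of $S$. The
only remaining case is that $S$ is the smallest cube of $\SSS$ containing $J$.

\smallskip
(b) We claim that on $F(S)$
$$
M_\mu a_S\le4\lambda_S\chi_S+\sum_{S'}q_{S'}+2q_S\,.
$$
Let $x\in F(S)$, and average $|a_S|$ over a dyadic $P\ni x$. If
$P\cap S=\emptyset$, the average is $q_S(x)$. If $P\supset F(S)$, it is at most
$2q_S(x)$, since $\int|a_S|\,d\mu\le2\int_Sf\,d\mu$. If $P\subset S$, then
$f\chi_{E_S}$ contributes at most $2\lambda_S$. By \eqref{pack}, so does the sum
of the $q_{S'}$ with $F(S')\subset P$. The other $q_{S'}$, and $q_S$, are
constant on $P$. This proves the claim.

Summing over $S$ gives $h_f\le4G+3\sum_Sq_S$. For $\psi\ge0$,
$$
\Bigl(\sum_Sq_S,\psi\Bigr)_\mu=\sum_S\lambda_S\,\mu(S)\av{\psi}_{\mu,F(S)}
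\le(G,M_\mu\psi)_\mu\le2\|G\|_\mu\|\psi\|_\mu\,.
$$
Hence $\|h_f\|_\mu\le10\|G\|_\mu\le40\|f\|_\mu$.

\smallskip
(c) A product of three functions $q_{S'}$ vanishes unless the three fathers are
nested. We order them and apply \eqref{pack} three times, summing first over
the innermost one:
$$
\int\Bigl(\sum_{S'}q_{S'}\Bigr)^3d\mu
\le6\sum_{F(S_1')\supset F(S_2')\supset F(S_3')}\int q_{S_1'}q_{S_2'}q_{S_3'}\,d\mu
\le6\,(2\lambda_S)^3\mu(S)\,.
$$
So $a_S+q_S$, which vanishes outside $S$, has $L^3(\mu)$ norm at most
$6\lambda_S\mu(S)^{1/3}$. Also $\|q_S\|_\mu\le\lambda_S\mu(S)^{1/2}$. Applying
\eqref{test} to these two functions, we get
$\|T_\mu a_S\|_\nu\le21N\lambda_S\mu(S)^{1/2}$. Now use \eqref{G}.
\end{proof}

\section{The end of the proof of Theorem \ref{main}}\label{finish}

By linearity and density it is enough to show that
$|(T_\mu f,g)_\nu|\le c(\A+N)$ when $f,g\ge0$ are step functions of the
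standard lattice and $\|f\|_\mu=\|g\|_\nu=1$. Choose $I_0=[-2^m,2^m)^d$
containing both supports, and work in a lattice that has $I_0$ as a member.
Lemma \ref{atoms} and its symmetric version give
$$
f=q+\sum_Sa_S\,,\qquad g=\tilde q+\sum_Rb_R\,,\qquad h_g=\sum_R\chi_{F(R)}M_\nu b_R\,.
$$
Then
$$
(T_\mu f,g)_\nu=(T_\mu q,g)_\nu+(f-q,T'_\nu\tilde q)_\mu+\sum_{S,R}(T_\mu a_S,b_R)_\nu\,.
$$
The first two terms are at most $cN$ in absolute value, by \eqref{test}. In the
double sum we estimate the part where $\ell(S)\ge\ell(R)$.

Put $\Omega_j:=\{h_f>2^j\}$ for $j\in\mathbb Z$. These sets lie in $F(I_0)$. We
collect everything on which $T$ has to be tested in one function,
$$
\Phi:=\Bigl(\sum_S|T_\mu a_S|^2+\sum_j4^j|T_\mu\chi_{\Omega_j}|^2\Bigr)^{1/2}.
$$
Since $\sum_j4^j\mu(\Omega_j)\le2\|h_f\|_\mu^2$, properties (b), (c) and
\eqref{test} give $\|\Phi\|_\nu\le cN$.

Fix $R$ and let $J=F(R)$. By (a), the sum $\sum_{\ell(S)\ge\ell(R)}a_S$ consists
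of at most $2^d+1$ exceptional atoms and a remainder $r$ that equals a constant
$\gamma$ on $J$. Being a sum of atoms, $r$ satisfies $|r|\le h_f$ everywhere.
If $\gamma\ne0$, choose $j$ with $2^j<|\gamma|\le2^{j+1}$. Then
$J\subset\Omega_j$, and so
$$
r=\gamma\chi_{\Omega_j}+u\,,\qquad u=0\ \text{on}\ J\,,\qquad|u|\le3h_f\,.
$$
If $\gamma=0$, take $u=r$. The images under $T_\mu$ of the exceptional atoms and
of $\gamma\chi_{\Omega_j}$ are each bounded pointwise by $2\Phi$. Lemma
\ref{exterior} applies to $u$. Thus
$$
\Bigl|\sum_{S:\,\ell(S)\ge\ell(R)}(T_\mu a_S,b_R)_\nu\Bigr|
\le c\int_{F(R)}(\Phi+\LL h_f)\,M_\nu b_R\,d\nu\,.
$$
By \eqref{buckley} and (b), the sum of the right sides over $R$ is
$$
c\int(\Phi+\LL h_f)\,h_g\,d\nu
\le c\,\bigl(\|\Phi\|_\nu+\|\LL h_f\|_\nu\bigr)\|h_g\|_\nu\le c\,(N+\A)\,.
$$
Nothing changes if the inequality between the sides is strict. So the symmetric
argument bounds the part where $\ell(R)>\ell(S)$, and Theorem \ref{main} is
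proved. \qed

\section{The proof of Theorem \ref{linear}. Removing Whitney blocks}\label{linearsec}

A bounded open set $\Omega$ is a disjoint union of dyadic cubes $P$ with
$\operatorname{diam}P\le\operatorname{dist}(P,\Omega^c)\le4\operatorname{diam}P$.
The sides of two touching cubes differ by a factor of at most $4$, and each cube
touches at most $12^d$ cubes; see \cite[Chapter VI, \S1]{St}. Let $P^*$ be the
union of $P$ and the Whitney cubes touching it. Then
$\frac32P\subset P^*\subset9P$.

\begin{lm}\label{step}
Let $Q$ be a dyadic cube, and let $f,g$ be bounded functions vanishing outside
$9Q$ and $Q$ respectively. There are disjoint dyadic cubes $P\subset Q$ with
$\sum|P|\le\frac12|Q|$, and sets $P^*\subset9P$, such that
$$
\Bigl|(Tf,g)-\sum_P(T(f\chi_{P^*}),g\chi_P)\Bigr|
\le c\,(1+\|T\|_2)\,\av{|f|}_{9Q}\av{|g|}_Q\,|Q|\,.
$$
\end{lm}

\begin{proof}
We may assume that both averages equal $1$. For a large dimensional constant
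$c_0$, the bounded open set $\Omega=\{M(|f|+|g|)>c_0\}$ has measure at most
$\frac12|Q|$. Let $P$ run over its Whitney cubes, and put
$$
B(u,v):=(Tu,v)-\sum_P(T(u\chi_{P^*}),v\chi_P)=(Tu,v)-\sum_P(T(u\chi_P),v\chi_{P^*})\,.
$$
The two sums agree because touching is a symmetric relation. The sets $P^*$
have bounded overlap, so $B$ has norm at most $c\|T\|_2$ on
$L^2(dx)\times L^2(dx)$. Each $P$ is smaller than $Q$, so either $P\subset Q$ or
$g\chi_P=0$. Therefore it suffices to estimate $B(f,g)$.

A fixed dilate of $P$ meets $\Omega^c$, whence $\av{|f|+|g|}_{2^kP}\le c$ for
all $k\ge0$. Write $f=f_0+\sum_Pf_P$ with $f_P=(f-\av{f}_P)\chi_P$, and likewise
$g=g_0+\sum_Pg_P$. The series converge in $L^2(dx)$. The functions $f_0,g_0$ are
bounded by $c$ and have $L^1$ norms at most $c|Q|$, while $f_P,g_P$ have $L^1$
norms at most $c|P|$. Now
\begin{align*}
B(f,g)&=B(f_0,g_0)+\sum_PB(f_P,g_0)+\sum_PB(f,g_P)\\
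&=B(f_0,g_0)+\sum_P(Tf_P,g_0\chi_{\R\setminus P^*})+\sum_P(T(f\chi_{\R\setminus P^*}),g_P)\,.
\end{align*}
The first term is at most $c\|T\|_2|Q|$ in absolute value. Each term of the two
sums is at most $c|P|$, by \eqref{tail} for $T'$ and for $T$.
\end{proof}

Let $f,g$ be bounded with compact support, and take a lattice in which one cube
contains both supports. Put
$$
\mathcal M(x):=\sup\bigl\{\av{|f|}_{9Q}\av{|g|}_Q:\ Q\ni x\ \text{dyadic}\bigr\}\,.
$$
Apply the lemma in that cube, then to each triple $(P,f\chi_{P^*},g\chi_P)$, and
so on. The absolute values of the functions only decrease. So the error made at
a cube $Q$ is at most $c(1+\|T\|_2)\int_{Q\setminus\bigcup P}\mathcal M\,dx$,
and the sets $Q\setminus\bigcup P$ are pairwise disjoint. After $n$ steps the
remaining terms total at most $3^d\|T\|_2\|f\|_\infty\|g\|_\infty\sum|P|$, where
the sum is over the $n$th generation and tends to zero. Hence
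$$
|(Tf,g)|\le c\,(1+\|T\|_2)\int\mathcal M\,dx\,.
$$
Since $\av{|g|}_Q=\av{w}_Q\av{|g|\ww}_{\nu,Q}$, inequality \eqref{key} gives
$\mathcal M\le c\A\,M^c_\mu(fw)\,M_\nu(g\ww)$. By the Cauchy inequality,
$$
\int\mathcal M\,dx\le c\A\|M^c_\mu(fw)\|_\mu\|M_\nu(g\ww)\|_\nu
\le c\A\|f\|_{L^2(w)}\|g\|_{L^2(\ww)}\,.
$$
Theorem \ref{linear} follows by duality. \qed

\section{The proof of Theorem \ref{extra}. Extrapolation}\label{extrasec}

This is the Rubio de Francia argument of \cite{PTV}, and we claim nothing new
in it. By the symmetric version of \eqref{buckley}, the norm of $M$ on
$L^2(\ww)$ is at most $m:=c\A$. Let $E$ be a bounded subset of $\{|Tf|>t\}$ of
positive measure, and put $W:=\sum_{k\ge0}(2m)^{-k}M^k(w\chi_E)$. Then
$W\ge w\chi_E$, $MW\le2mW$ and $\|W\|_{L^2(\ww)}\le2\nu(E)^{1/2}$. Therefore
$$
t\,\nu(E)\le t\int_EW\,dx\le\phi(2m)\int|f|W\,dx
\le2\phi(2m)\|f\|_{L^2(w)}\,\nu(E)^{1/2}\,.
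$$
Divide by $\nu(E)^{1/2}$ and let $E$ exhaust $\{|Tf|>t\}$. \qed

\section{Discussion}

The route taken in \cite{PTV} passes through a two-weight $T1$ theorem, in which
$T$ is tested only on characteristic functions of cubes (Theorems 2.7 and 3.3
there). We neither use nor reprove that intermediate result, and this is where
the work is saved. By \eqref{test} the weak norms control $T$ on a whole atom
and on the characteristic function of any bounded set. So there is no need to
expand an atom in Haar functions, and no paraproducts arise.

The smoothness of the kernel was used only in \eqref{tail}. That estimate holds
for any modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.
Theorems \ref{main} and \ref{linear} therefore hold for Dini kernels with the
same proofs, with constants depending on $d$ and this integral.

\end{document}
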